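\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Descending Gorenstein liaison of general points]{Descending Gorenstein liaison of general points in projective $3$-space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartshorne, Sabadini and Schlesinger proved that the degree of a set of $56$ or more general points in $\PP^3$ cannot be lowered by a Gorenstein link or by an elementary biliaison. We deduce both statements from one elementary count of matrices. The proof works in every characteristic, and uses no Hilbert schemes, no classification of $h$-vectors and no induction.
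\end{abstract}

\maketitle

\section{Introduction}

A central problem of Gorenstein liaison, raised in \cite{KMMNP}, is whether all arithmetically Cohen--Macaulay (ACM) subschemes of $\PP^N$ are glicci, that is, joined to a complete intersection by a chain of links in arithmetically Gorenstein (AG) schemes. Sets of $n$ general points in $\PP^3$ have long been the test case. They were shown to be glicci for $n\le 19$ by Hartshorne \cite{H}, and for $n\le 33$ and $n=37,38$, in characteristic zero, by Eisenbud, Hartshorne and Schreyer \cite{EHS}. A recent preprint of Somasundaram \cite{So} gives a positive answer for all zero-schemes. For large $n$, however, such a chain cannot begin by lowering the degree. This is the main theorem of Hartshorne, Sabadini and Schlesinger \cite{HSS}, and our purpose is to give a short proof of it.

\begin{thm}[Theorems \ref{liaison} and \ref{biliaison}]
Let $W\subset\PP^3$ consist of $n$ general points. If $W$ has a strictly descending Gorenstein liaison, then $n\le 47$. If $W$ has a strictly descending elementary biliaison, then $n\le 42$. In particular, neither exists when $n\ge 56$.
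\end{thm}

The last sentence is \cite[Theorems 7.2 and 7.4]{HSS}. The bounds $47$ and $42$ are indicated in the remarks following those theorems; here they come with no extra work.

The plan in \cite{HSS}, which we keep, is to show that the AG schemes and ACM curves in question have too few parameters to pass through $n$ general points. There, the possible $h$-vectors of the AG schemes are sorted into three types with the help of Stanley's theorem \cite{St}, and the dimension of each family is computed by a recursion. The recursion comes from a theorem that general AG zero-schemes are built up by complete intersection biliaisons. That theorem in turn uses Diesel's irreducibility theorem \cite{D}, a Cayley--Bacharach criterion and generalized divisors. A second recursion handles the curves. One can replace the recursions by the dimension theorems of Kleppe \cite{K} or Conca and Valla \cite{CV}, and of Ellingsrud \cite{E}, but the work then lies in the proofs of those theorems.

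Two observations allow us to do without all of this. First, only an upper bound on the number of parameters is needed, and it can be obtained by counting in two ways the pairs $(f,M)$ with $fM=0$, where $f$ is a row of generators of the ideal and $M$ is a matrix of relations. This is Lemma \ref{count}, and it serves for points and curves alike. Second, the $h$-vectors need not be listed. To an AG scheme $Z\supset W$ of degree less than $2n$ we attach integers $c$ and $\varepsilon\ge0$ such that
$$
4\deg Z+\varepsilon=\frac{c^3-c}{6},\qquad 3n+\varepsilon\le c(c-2).
$$
Comparing the cubic with the quadratic gives $c\le 13$, and so $n\le 47$.

Parametrizing ideals by their matrices of relations is a classical idea, used in codimension $2$ in \cite{E} and in codimension $3$ in \cite{D}. Sums like those in section 4 appear in the exact dimension formulas of \cite{E} and of Kleppe and Mir\'o-Roig \cite{KM}. We use none of these results. Apart from textbook facts on Hilbert series, free resolutions and dimensions of fibres, we need only the theorem of Buchsbaum and Eisenbud that the relations of an AG scheme of codimension $3$ can be written as an alternating matrix. The earlier proofs depend on this theorem as well.

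Section 2 recalls how the numerical invariants are read from a resolution. Section 3 contains the count, and section 4 the proof of the theorem.

\section{The $h$-vector and the minimal resolution}

Notation: $k$ is an algebraically closed field of any characteristic and $R=k[x_0,\dots,x_3]$. A closed subscheme $X\subset\PP^3$ has saturated ideal $I_X$ and coordinate ring $R_X=R/I_X$. All maps of graded modules have degree zero, and $\Hom$ denotes the vector space of such maps. The polynomial $P(j)=(j+1)(j+2)(j+3)/6$ satisfies
\begin{equation}\label{P}
\dim R_j=P(j)\ \text{ for } j\ge -3,\qquad P(j)+P(-j)=2j^2+2 .
\end{equation}

If $X$ is ACM of codimension $\gamma$, the Hilbert series of $R_X$ is $Q_X(t)/(1-t)^{4-\gamma}$ for a polynomial $Q_X(t)=\sum h_X(j)t^j$, whose degree we call $b(X)$. The \emph{$h$-vector} $h_X$ is the Hilbert function of a graded quotient, of length $\deg X$, of a polynomial ring in $\gamma$ variables \cite[\S 1.4]{M}. Hence $h_X\ge 0$ and $b(X)<\deg X$, and $h_X(j)\le j+1$ for $j\geq 0$ when $X$ is a curve. General points impose as many conditions as possible on forms of each degree, so a general set $W$ of $n$ points satisfies
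\begin{equation}\label{generic}
\dim (R_W)_j=\min\{n,\dim R_j\}\quad\text{for all } j .
\end{equation}

A square matrix is \emph{alternating} if it is skew-symmetric with zero diagonal. We need the following part of \cite[Theorem 2.1]{BE}, in its graded form (see also \cite[\S 2]{D}).

\begin{thm}[Buchsbaum--Eisenbud]\label{BE}
The ideal of an AG zero-scheme $Z\subset\PP^3$ has a minimal free resolution
$$
0\lra R(-c)\lra G=\bigoplus_i R(a_i-c)\stackrel{M}{\lra}F=\bigoplus_i R(-a_i)\stackrel{f}{\lra} I_Z\lra 0
$$
in which the matrix $M$ is alternating.
\end{thm}

Since $F$ and $G$ are generated in positive degrees, we have $0<a_i<c$. Put
$$
e_i=c-2a_i,\qquad \varepsilon=\sum_i\frac{e_i^3-e_i}{6}.
$$
The $(i,j)$ entry of $M$ then has degree $(e_i+e_j)/2$.

\begin{corollary}\label{AG}
We have $b(Z)=c-3$ and $h_Z(j)=h_Z(c-3-j)$ for all $j$. Furthermore,
$$
\sum_i e_i=c,\qquad 4\deg Z+\varepsilon=\frac{c^3-c}{6}.
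$$
\end{corollary}

\begin{proof}
The resolution gives $(1-t)^3Q_Z(t)=1-\sum t^{a_i}+\sum t^{c-a_i}-t^c$, which shows the degree and the symmetry of $Q_Z$. Setting $t=\exp(-2x)$ and multiplying by $\exp(cx)$, we get
$$
8(\deg Z)\,x^3+O(x^4)=2\sinh (cx)-2\sum_i\sinh (e_ix).
$$
The coefficients of $x$ and $x^3$ give $\sum e_i=c$ and $24\deg Z=c^3-\sum e_i^3=c^3-c-6\varepsilon$.
\end{proof}

The ideal of an ACM curve $C\subset \PP^3$ has a minimal free resolution
\begin{equation}\label{res}
0\lra G\stackrel{M}{\lra}F\stackrel{f}{\lra} I_C\lra 0 .
\end{equation}
Write the degrees of the basis elements of $F$ and $G$ in a single list $(d_i)$. Put $\sigma_i=1$ for those coming from $F$ and $\sigma_i=-1$ for those coming from $G$.

\begin{prop}\label{ACM}
We have $\max d_i=b(C)+2$, and
$$
\sum\sigma_i=1,\qquad \sum\sigma_id_i=0,\qquad \sum\sigma_id_i^2=-2\deg C .
$$
\end{prop}

\begin{proof}
Here $(1-t)^2Q_C(t)=1-\sum\sigma_it^{d_i}$. Every generator of $I_C$ occurs in a Koszul relation, so no row of $M$ is zero. By minimality the largest $d_i$ therefore occurs only in $G$, and does not cancel on the right. This proves the first statement. For the others, set $t=\exp(x)$ and expand to second order.
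\end{proof}

\section{Subschemes passing through general points}

For graded free modules $F$ and $G$ of finite rank, put $[F,G]=\dim\Hom(F,G)$. When $G=F^*(-c)$, as in Theorem \ref{BE}, we write $\Alt(G,F)$ and $\Alt(F,G)$ for the spaces of maps whose matrices in dual bases are alternating.

\begin{defn}
A \emph{format} is a triple $(F,G,\cM)$ in which either $\cM=\Hom(G,F)$, or $G=F^*(-c)$ and $\cM=\Alt(G,F)$. A \emph{presentation} of $X\subset\PP^3$ in this format is an exact sequence $G\stackrel{M}{\lra}F\stackrel{f}{\lra}I_X\lra0$ with $M\in\cM$. We put
$$
\cM_f=\{N\in\cM : fN=0\}.
$$
\end{defn}

\begin{lemma}\label{count}
Fix a format and $\gamma\in\{2,3\}$. A general set $W$ of $n$ points in $\PP^3$ has the following property: if a subscheme $X\supset W$ of codimension $\gamma$ has a presentation $(f,M)$ in this format, then
$$
\gamma n\le \dim\cM+1-\dim\cM_f-[F,F]+[F,G].
$$
\end{lemma}

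\begin{proof}
For $g\in\Hom(F,R)$, let $V(g)\subset\PP^3$ be the zero set of the entries of $g$. Consider the locally closed set
$$
\cT=\{(g,N)\in\Hom(F,R)\times\cM :\ gN=0,\ \rank N\ge\rank F-1,\ \dim V(g)\le 3-\gamma\},
$$
the rank being taken over the fraction field of $R$. For a pair in $\cT$, the matrix $N$ determines $g$ up to a factor in that field. The entries of $g$ have no common divisor, since $\gamma\geq2$, so $N$ determines $g$ up to a constant. Thus $\dim\cT\le\dim\cM+1$.

The set of tuples $(g,N,p_1,\dots,p_n)$ with $(g,N)\in\cT$ and all $p_i\in V(g)$ has dimension at most $\dim\cT+(3-\gamma)n$. Its fibre over $W\in(\PP^3)^n$ is
$\cT_W=\{(g,N)\in\cT: W\subset V(g)\}$.
So for general $W$, either $\cT_W$ is empty or
\begin{equation}\label{upper}
\dim\cT_W\le\dim\cM+1-\gamma n .
\end{equation}

Now let $(f,M)$ be as in the statement, so that $(f,M)\in\cT_W$. An automorphism $\alpha$ of $F$ acts on $\cT_W$, sending $g$ to $g\alpha^{-1}$ and $N$ to $\alpha N$, or to $\alpha N\alpha^T$ in the alternating case. The orbit of $f$ is dense in the vector space $f\circ\Hom(F,F)$. This space has dimension at least $[F,F]-[F,G]$, because an endomorphism of $F$ killed by $f$ factors through $M$. The fibre of $\cT_W\to\Hom(F,R)$ over $f$ is an open subset of $\cM_f$ containing $M$, and the fibres over the rest of the orbit are isomorphic to it. Hence
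$$
\dim\cT_W\ge[F,F]-[F,G]+\dim\cM_f ,
$$
and we conclude by (\ref{upper}).
\end{proof}

\begin{remark}\label{finite}
We shall apply the lemma only to minimal presentations in which $F$ and $G$ are generated in degrees between $1$ and $2n$, and $\rank G\le \rank F$. Minimal generators are linearly independent, so $\rank F\le\sum_{j\le 2n}\dim R_j$, and for given $n$ only finitely many formats occur. From now on, \emph{general} means that $W$ satisfies (\ref{generic}) and has the property in Lemma \ref{count} for all these formats. This holds on a dense open subset of $(\PP^3)^n$.
\end{remark}

\section{Descending liaison and biliaison of general points in $\PP^3$}

If zero-schemes $W$ and $W'$ are linked by an AG scheme $Z$, then $Z$ contains both and $\deg Z=\deg W+\deg W'$ \cite[\S5.2]{M}. The liaison is \emph{strictly descending} if $\deg W'<\deg W$, that is, if $\deg Z<2\deg W$. We do not assume that $Z$ is reduced or that $W'$ is disjoint from $W$.

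\begin{thm}\label{liaison}
If a general set $W$ of $n$ points in $\PP^3$ lies in an AG zero-scheme $Z$ of degree less than $2n$, then $n\le47$.
\end{thm}

\begin{proof}
We use the notation of Theorem \ref{BE} and Corollary \ref{AG}. Since $c-3=b(Z)<\deg Z<2n$, the generators of $F$ and $G$ have degrees at most $c-1\le 2n$, as required in Remark \ref{finite}.

We first show that
\begin{equation}\label{range}
-1\le e_i\le 3\quad\text{for all } i .
\end{equation}
As $W$ lies on a surface of degree $a_i$, (\ref{generic}) gives $\dim(R_Z)_{a_i}\ge\dim (R_W)_{a_i}=n$. So the sum of $h_Z$ over the interval $[0,a_i]$ is at least $n$, and by symmetry so is its sum over $[c-3-a_i,\,c-3]$. The total sum is less than $2n$, so the intervals overlap, which means that $e_i\le3$. By minimality, the $i$-th column of $M$ has a nonzero entry, of degree $(e_i+e_j)/2\ge1$ for some $j$. Hence $e_i\ge-1$. It follows from (\ref{range}) that $\varepsilon\ge0$.

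Next we show that
\begin{equation}\label{MSM}
\dim\cM_f\ge1+\dim\Alt(F,G),\quad\text{where } \cM=\Alt(G,F).
\end{equation}
For $\lambda\in k$ and $S\in\Alt(F,G)$, the matrix $\lambda M+MSM=\lambda M-MSM^T$ is alternating and is killed by $f$. Suppose it is zero. The map $M$ is injective in degrees less than $c$, where the generators of $F$ and $G$ lie, so we may cancel $M$ on the left and obtain $\lambda\,\mathrm{id}_G+SM=0$. The entries of $M$ have no constant terms, so $\lambda=0$ and $SM=0$. Transposing gives $MS=0$, and cancelling $M$ again gives $S=0$. This proves (\ref{MSM}).

By (\ref{range}), the entries of all maps among $F$ and $G$ have degrees at least $-3$, so we can count them using (\ref{P}). Lemma \ref{count} and (\ref{MSM}) give
\begin{align*}
3n&\le\dim\Alt(G,F)+\bigl([F,G]-\dim\Alt(F,G)\bigr)-[F,F]\\
&=\sum_{i<j}P\Bigl(\frac{e_i+e_j}2\Bigr)+\sum_{i\le j}P\Bigl(-\frac{e_i+e_j}2\Bigr)-\sum_{i,j}P\Bigl(\frac{e_i-e_j}2\Bigr).
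\end{align*}
By (\ref{P}), each unordered pair of distinct indices contributes $\frac12(e_i+e_j)^2-\frac12(e_i-e_j)^2=2e_ie_j$. Each single index contributes $P(-e_i)-1=e_i^2-2e_i-(e_i^3-e_i)/6$. Since $\sum e_i=c$, we obtain
\begin{equation}\label{bound}
3n\le c(c-2)-\varepsilon .
\end{equation}
Corollary \ref{AG} now gives
$$
\frac{c^3-c}6=4\deg Z+\varepsilon<8n+\varepsilon\le\frac83\,(3n+\varepsilon)\le\frac83\,c(c-2).
$$
Thus $c^2-1<16(c-2)$, that is, $(c-8)^2<33$. So $c\le13$, and (\ref{bound}) gives $3n\le143$.
\end{proof}

\begin{remark}
Nothing has been lost by using inequalities. The three types of $h$-vector in the proof of \cite[Theorem 7.2]{HSS} have $(c,\varepsilon)$ equal to $(2s+1,0)$, $(2s+2,s+1)$ and $(2s+3,4(s+1-q))$, where $0\le q\le s+1$. The right side of (\ref{bound}) is then $4s^2-1$, $4s^2+3s-1$ and $4s^2+4s+4q-1$. These are the exact dimensions found there.
\end{remark}

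A \emph{strictly descending elementary biliaison} from $W$ to a zero-scheme $W'$ consists of an ACM curve $C$ containing both and an isomorphism $\cI_{W',C}\cong\cI_{W,C}(\ell)$ with $\ell\ge1$. The curve may be reducible or nonreduced.

\begin{thm}\label{biliaison}
If a general set $W$ of $n$ points in $\PP^3$ has a strictly descending elementary biliaison, then $n\le42$.
\end{thm}

\begin{proof}
Since $H^1_*(\cI_C)=0$, taking sections gives $I_W/I_C\cong(I_{W'}/I_C)(-\ell)$. In terms of Hilbert series this reads
$$
Q_W(t)=(1+t+\dots+t^{\ell-1})\,Q_C(t)+t^\ell\, Q_{W'}(t).
$$
So $h_W(b)>0$, where $b=b(C)$. Hence $b<n$ and $\dim(R_W)_{b-1}<n$. By (\ref{generic}) it follows that $P(b-1)<n$, and that no nonzero form of degree less than $b$ vanishes on $W$, or therefore on $C$. By Proposition \ref{ACM}, all the degrees $d_i$ in the resolution (\ref{res}) then lie between $b$ and $b+2\le 2n$.

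Apply Lemma \ref{count} with $\cM=\Hom(G,F)$. The space $\cM_f$ contains $M\circ\Hom(G,G)$, which has dimension $[G,G]$ because $M$ is injective. Since $|d_i-d_j|\le2$, we may use (\ref{P}), and Proposition \ref{ACM} gives
\begin{align*}
2n&\le1+[G,F]+[F,G]-[F,F]-[G,G]=1-\sum_{i,j}\sigma_i\sigma_jP(d_i-d_j)\\
&=1-\sum_{i,j}\sigma_i\sigma_j\bigl((d_i-d_j)^2+1\bigr)=4\deg C .
\end{align*}
Finally $h_C(j)\le j+1$ for $0\le j\le b$, so
$$
\frac{b(b+1)(b+2)}6=P(b-1)<n\le2\deg C\le(b+1)(b+2).
$$
Therefore $b\le5$ and $n\le42$.
\end{proof}

\section{Conclusion}

The two theorems hold for the same reason. A descending liaison or biliaison of general points forces the degrees of the generators and relations of $Z$ or $C$ to lie close together. All the spaces of matrices involved are then counted by the polynomial $P$, and its cubic terms cancel in pairs by (\ref{P}). What remains is a bound on $n$ that is quadratic in the length of the $h$-vector, whereas $n$ grows as the cube of that length.

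One may ask whether sufficiently many general points in $\PP^N$, for $N\ge4$, also have no strictly descending Gorenstein liaison. Our argument does not answer this, because it depends on the alternating matrix of Theorem \ref{BE}, which is special to codimension $3$.

\begin{thebibliography}{99}

\bibitem{BE} D. A. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension $3$}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem{CV} A. Conca and G. Valla, \emph{Hilbert function of powers of ideals of low codimension}, Math. Z. \textbf{230} (1999), 753--784.

\bibitem{D} S. J. Diesel, \emph{Irreducibility and dimension theorems for families of height $3$ Gorenstein algebras}, Pacific J. Math. \textbf{172} (1996), 365--397.

\bibitem{EHS} D. Eisenbud, R. Hartshorne and F.-O. Schreyer, \emph{Twenty points in $\PP^3$}, in: Recent advances in algebraic geometry, London Math. Soc. Lecture Note Ser. 417, Cambridge Univ. Press, 2015; arXiv:1212.1841.

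\bibitem{E} G. Ellingsrud, \emph{Sur le sch\'ema de Hilbert des vari\'et\'es de codimension $2$ dans $\PP^e$ \`a c\^one de Cohen--Macaulay}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975), 423--431.

\bibitem{H} R. Hartshorne, \emph{Some examples of Gorenstein liaison in codimension three}, Collect. Math. \textbf{53} (2002), 21--48.

\bibitem{HSS} R. Hartshorne, I. Sabadini and E. Schlesinger, \emph{Codimension $3$ arithmetically Gorenstein subschemes of projective $N$-space}, Ann. Inst. Fourier \textbf{58} (2008), 2037--2073; arXiv:math/0611478, whose numbering we follow.

\bibitem{K} J. O. Kleppe, \emph{The smoothness and the dimension of $\mathrm{PGor}(H)$ and of other strata of the punctual Hilbert scheme}, J. Algebra \textbf{200} (1998), 606--628.

\bibitem{KMMNP} J. O. Kleppe, J. C. Migliore, R. M. Mir\'o-Roig, U. Nagel and C. Peterson, \emph{Gorenstein liaison, complete intersection liaison invariants and unobstructedness}, Mem. Amer. Math. Soc. \textbf{154} (2001), no. 732.

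\bibitem{KM} J. O. Kleppe and R. M. Mir\'o-Roig, \emph{The dimension of the Hilbert scheme of Gorenstein codimension $3$ subschemes}, J. Pure Appl. Algebra \textbf{127} (1998), 73--82.

\bibitem{M} J. C. Migliore, \emph{Introduction to liaison theory and deficiency modules}, Progress in Math. 165, Birkh\"auser, 1998.

\bibitem{So} S. Somasundaram, \emph{Gorenstein linkage of ideals and doubly layered filtrations of MCM modules}, preprint (2026), arXiv:2611.21901.

\bibitem{St} R. P. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. \textbf{28} (1978), 57--83.

\end{thebibliography}

\end{document}
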